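\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bbr{{\mathbb R}}
\def\bfa{{\bf a}}
\def\bfb{{\bf b}}
\def\bfl{{\bf l}}
\def\bfv{{\bf v}}
\def\bfw{{\bf w}}
\def\cald{{\mathcal D}}
\def\calf{{\mathcal F}}
\def\cali{{\mathcal I}}
\def\call{{\mathcal L}}
\def\cals{{\mathcal S}}
\def\calv{{\mathcal V}}
\def\gt{{\mathfrak t}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Joins with Weighted Spheres and CSC Metrics]{The Sasaki Join with Weighted Spheres of Any Dimension and Constant Scalar Curvature}
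\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer and T{\o}nnesen-Friedman showed that the join of a regular Sasaki manifold of constant scalar curvature (CSC) with a weighted $3$-sphere carries a CSC Sasaki metric. We prove this for weighted spheres $S^{2k+1}_\bfw$ of every dimension, with no condition on the weights or on the sign of the scalar curvature. A ray in the $(k+1)$-dimensional $\bfw$-Sasaki cone is CSC exactly when its Sasaki--Futaki invariant vanishes, and the metric is then given by a closed formula. The CSC ray is unique when the scalar curvature of the base lies below an explicit positive bound. When that curvature is positive and the join parameter $l_2/l_1$ is large, there are exactly $2^{k+1}-1$ CSC rays.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to construct Sasaki metrics of constant scalar curvature (CSC) on joins with weighted spheres of arbitrary dimension, by combining the join construction of \cite{BGO07} with Hamiltonian 2-forms of higher order \cite{ACG06}. Let $M$ be a compact connected quasi-regular Sasaki manifold of dimension $2d+1\geq 3$. Suppose that its K\"ahler quotient $N$ has constant scalar curvature $s_N$, normalized as in Section \ref{joinsec}. Given positive integers $\bfl=(l_1,l_2)$ and $\bfw=(w_0,\dots,w_k)$, we form the join
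$$M_{\bfl,\bfw}=M\star_{l_1,l_2}S^{2k+1}_\bfw ,$$
which we always assume to be smooth. The torus of the sphere, with Lie algebra $\gt_\bfw$, gives a $(k+1)$-dimensional cone $\gt^+_\bfw$ of Reeb vector fields $\xi_\bfv$, $\bfv\in\bbr_{>0}^{k+1}$, called the $\bfw$-Sasaki cone. As usual, the ray of $\xi_\bfv$ is a \emph{CSC ray} if its Sasakian structure can be made CSC by adding a basic 1-form to the contact form, keeping the transverse holomorphic structure fixed.

The main theorem of Boyer and T{\o}nnesen-Friedman \cite[Theorem 1.1]{BTF16} provides a CSC ray when $k=1$ and $M$ is regular. They extended it to quasi-regular $M$ in \cite{BTF22}. Our main theorem removes the restriction on $k$.

\begin{theorem}\label{main}
Let $M$ be a compact quasi-regular Sasaki manifold of constant scalar curvature. For every $k\geq1$ and every $\bfl$ and $\bfw$, the $\bfw$-Sasaki cone of the join $M\star_{l_1,l_2}S^{2k+1}_\bfw$ contains a CSC ray.
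\end{theorem}

For example, take $M$ regular and $l_2=1$. The theorem then says that if $L$ is an ample line bundle with a CSC K\"ahler metric in $c_1(L)$, the unit sphere bundle of $L^{-b_0}\oplus\dots\oplus L^{-b_k}$ has a CSC Sasaki metric for all positive integers $b_i$. The closest earlier results for $k>1$ are \cite[Theorem 3.1]{BHLT23} and its application to sphere bundles in \cite{BTF23}. These allow more general bundles, but they use Hamiltonian 2-forms of order one, and they cover the bundles above when $s_N\geq 0$ and the $b_i$ take two values. Apostolov, Lahdili and Pan \cite{ALP26} obtain CSC metrics on the join of an extremal Sasaki manifold with an unweighted sphere of sufficiently large dimension. The sphere in Theorem \ref{main} cannot be replaced by an arbitrary Sasaki manifold having a CSC ray, as is shown in \cite{BTF26}.

We can in fact locate all the CSC rays. Let $h_j(\bfa)$ be the complete homogeneous symmetric polynomial of degree $j$ in $\bfa=(a_0,\dots,a_k)$, and define a scale invariant function on $\bbr^{k+1}_{>0}$ by
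\begin{equation}\label{E}
E(\bfa)=\frac{s_N}{2d(d+1)}\log\frac{h_d^{\,d+1}}{h_{d+1}^{\,d}}
+\frac{l_1}{l_2}\sum_{i=0}^k w_i\log\frac{h_{d+1}}{a_i\,h_d}.
\end{equation}

\begin{theorem}\label{criterion}
In the setting of Theorem \ref{main}, the following are equivalent for $\xi_\bfv\in\gt^+_\bfw$:
\begin{enumerate}
\item the ray of $\xi_\bfv$ is a CSC ray;
\item the Sasaki--Futaki invariant of $\xi_\bfv$ vanishes on $\gt_\bfw$;
\item $(w_0/v_0,\dots,w_k/v_k)$ is a critical point of $E$.
\end{enumerate}
When they hold, a CSC metric is given by Equations \eqref{gU} and \eqref{U} below.
\end{theorem}

Reeb vector fields with vanishing Sasaki--Futaki invariant exist in every Sasaki cone \cite{BHL18}, but they need not carry CSC metrics \cite{BHLT23}. For fibrations with toric fibers, existence is governed by a weighted stability condition \cite{AJL23,DJL25}, for which sufficient criteria are known \cite{DJ22}. To our knowledge this condition had not been verified for the joins considered here, outside special cases. We prove the implication from (2) to (3) to (1) by solving the equation.

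Next we count the rays. Write $|\bfw|=\sum w_i$, and likewise for other vectors.

\begin{theorem}\label{count}
In the setting of Theorem \ref{main} the following hold.
\begin{enumerate}
\item If $l_2s_N\leq 2(d+1)l_1|\bfw|$, in particular if $s_N\leq0$, then $\gt^+_\bfw$ contains exactly one CSC ray.
\item If $s_N>0$ and $l_2/l_1$ is sufficiently large in terms of $d$, $s_N$ and $\bfw$, then $\gt^+_\bfw$ contains exactly $2^{k+1}-1$ CSC rays.
\end{enumerate}
\end{theorem}

Multiple CSC rays were first found by Legendre \cite{Leg11}. For $k=1$, the lower bound of three in part (2) is \cite[Theorem 1.3]{BTF16}. We do not determine the number of rays between the two ranges, and we do not study extremal rays that are not CSC. Finally, the Einstein case reads as follows.

\begin{corollary}\label{SE}
Suppose that $N$ has Ricci form $\cali_N\omega_N$ with $\cali_N>0$, and that $l_2\cali_N=l_1|\bfw|$. Then $\gt^+_\bfw$ has a unique CSC ray, and its explicit metric is Sasaki--Einstein after a transverse homothety.
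\end{corollary}

For $k=1$ this is contained in \cite{BTF16,BTF22}. For regular $M$ and $l_2=1$, the existence of the Einstein metric follows from \cite{AJL23}, as observed in \cite{Cif24}.

The local form of our metrics is due to Apostolov, Calderbank and Gauduchon \cite{ACG06}, and its compactification on weighted projective spaces goes back to \cite{ACGT04}. It was used for non-compact Ricci-flat metrics and solitons in \cite{MS07,AC23}, and by Cifarelli \cite{Cif24} on sums of powers of a line bundle over a K\"ahler--Einstein base. In that last work the parameters of the ansatz are matched to the degrees of the line bundles in cases with at most three distinct degrees. In our setting the function $E$ does this matching for all weights, and a contour integral treats repeated roots and irregular Reeb fields together with the generic case.

Section \ref{joinsec} describes the join, reduces its geometry to a simplex, and computes the Sasaki--Futaki invariant. Section \ref{cscsec} solves the CSC equation on the simplex. The results stated above are proved in Section \ref{raysec}.

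\section{The $S^{2k+1}_\bfw$-Join Construction}\label{joinsec}

We refer to \cite{BG08} for Sasakian geometry. The transverse K\"ahler form of a Sasakian structure is taken to be $d\eta$. A Sasaki metric is CSC if and only if its transverse metric is. Let $\eta_M$ be the contact form of $M$, scaled so that the flow of its Reeb field $\xi_M$ has period $2\pi$. Then $s_N$ denotes the scalar curvature of the metric $g_N$ with K\"ahler form $\omega_N=d\eta_M$.

Write $z_i=|z_i|e^{\sqrt{-1}\theta_i}$, $0\leq i\leq k$, for the coordinates on the unit sphere $S^{2k+1}$. The join $M_{\bfl,\bfw}$ is the quotient of $M\times S^{2k+1}$ by the circle generated by $l_2\xi_M-l_1\sum w_i\partial_{\theta_i}$. We assume that this circle acts freely. For regular $M$ this means $\gcd(l_2,l_1w_i)=1$ for all $i$. Set
\begin{equation}\label{constants}
m=d+k,\qquad b_i=\frac{l_1w_i}{l_2},\qquad \kappa=\frac{s_N}{2d}-|\bfb|.
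\end{equation}
The join has dimension $2m+1$.

\subsection{The $\bfw$-Sasaki Cone}
The forms $\vartheta_i=d\theta_i+b_i\eta_M$ descend to the dense open set $M_0\subset M_{\bfl,\bfw}$ where all $z_i\neq0$. The contact bundle $\cald$ is the kernel of $\sum|z_i|^2\vartheta_i$. As a CR bundle it is the sum of the contact bundles of the two factors. Its $(1,0)$-forms are therefore spanned by those of $N$ and the restrictions of $d\log|z_i|+\sqrt{-1}\vartheta_i$.

For $\bfv\in\bbr^{k+1}_{>0}$, let $\cals_\bfv$ be the Sasakian structure on this CR manifold with Reeb field $\xi_\bfv=\sum v_i\partial_{\theta_i}$. Its contact form is
$$\eta_\bfv=\sum_i x_i\vartheta_i,\qquad x_i=\frac{|z_i|^2}{\sum_jv_j|z_j|^2}.$$
Put
$$u_i=v_ix_i,\qquad a_i=\frac{b_i}{v_i},\qquad t=\sum_{i=0}^ka_iu_i,\qquad \tau_i=\frac{\vartheta_i}{v_i}-\frac{\vartheta_0}{v_0}.$$
The point $u$ ranges over the simplex $\Delta=\{u_i\geq0,\ \sum u_i=1\}$, on which we use the coordinates $u_1,\dots,u_k$ and the measure $du=du_1\cdots du_k$. The forms $\tau_i$ are basic for $\xi_\bfv$, and
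$$d\eta_\bfv=t\,\omega_N+\sum_{i=1}^kdu_i\wedge\tau_i .$$
Hence the volume form pushes forward to a constant multiple of $t^d\,du$.

\subsection{Compatible Potentials}
Let $U$ be a function on the interior of $\Delta$ with positive definite Hessian $G$, and let $H=G^{-1}$. On $M_0$ consider the transverse metric
\begin{equation}\label{gU}
g_U=t\,g_N+\sum_{i,j=1}^kG_{ij}\,du_i\,du_j+\sum_{i,j=1}^kH_{ij}\,\tau_i\tau_j .
\end{equation}
It is compatible with $d\eta_\bfv$, and its $(1,0)$-forms are spanned by those of $N$ and by the forms $d(\partial U/\partial u_i)+\sqrt{-1}\tau_i$. Since $d\tau_i$ is a constant multiple of $\omega_N$, this complex structure is integrable. Thus $g_U$ is transversely K\"ahler. The transverse metric of $\cals_\bfv$ corresponds to
$$U_0=\frac12\sum_{i=0}^kx_i\log\frac{x_i}{|x|},\qquad\text{because}\qquad \frac{\partial U_0}{\partial u_i}=\frac{\log|z_i|}{v_i}-\frac{\log|z_0|}{v_0}.$$
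Its Hessian and inverse Hessian are
\begin{equation}\label{H0}
G^0=\sum_{i=0}^k\frac{du_i^2}{2v_iu_i}-\frac{(d|x|)^2}{2|x|},\qquad
H^0(du_i,du_j)=2\sum_{r=0}^kv_ru_r(\delta_{ri}-u_i)(\delta_{rj}-u_j).
\end{equation}

We call $U$ a \emph{compatible potential} for $\bfv$ if $U-U_0$ extends smoothly to a neighborhood of $\Delta$ and $G\geq\epsilon G^0$ for some constant $\epsilon>0$. The next lemma is a version of the usual toric compactification criterion \cite{ACGT04,Abr09}. We give a proof that does not require $\xi_\bfv$ to be quasi-regular.

\begin{lemma}\label{extension}
Let $U$ be a compatible potential. Then $H$ is smooth on $\Delta$, and
\begin{equation}\label{boundary}
H(du_i,\cdot)=O(u_i),\qquad H(du_i,du_i)=2v_iu_i+O(u_i^2),\qquad 0\leq i\leq k.
\end{equation}
The metric $g_U$ extends to the transverse metric of a Sasakian structure on $M_{\bfl,\bfw}$ with contact form $\eta_\bfv$. This structure is isomorphic to a deformation of $\cals_\bfv$ by a basic 1-form.
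\end{lemma}

\begin{proof}
Let $f=U-U_0$ and $B=\Hess f$. The matrix $\Id+H^0B=H^0G$ is smooth on $\Delta$ and has determinant at least $\epsilon^k$. So $B'=B(\Id+H^0B)^{-1}$ is smooth on $\Delta$, and
$$H=H^0-H^0B'H^0.$$
Together with \eqref{H0} this gives \eqref{boundary}. Up to sign, $\sum_jH^0_{ij}\tau_j$ is the image of $du_i$ under the complex structure of $\cals_\bfv$, so it is a smooth form on $M_{\bfl,\bfw}$. Hence $g_U-g_{U_0}$ is smooth. So is the endomorphism $J_U$ of $\cald$ defined by $g_U=d\eta_\bfv(\cdot,J_U\cdot)$. By continuity $J_U$ is everywhere an integrable $\xi_\bfv$-invariant complex structure. Then $g_U$ is semidefinite and nondegenerate, hence positive, and we have a Sasakian structure.

Put $f_0=0$ and $f_i=\partial f/\partial u_i$ for $i\geq1$. Define $\Psi:S^{2k+1}\to S^{2k+1}$ by $z_i\mapsto z_ie^{v_i(f_i(u)+\chi)}$, where $\chi(z)$ is the unique real number for which the image has norm one. This map is smooth and commutes with the torus. It preserves the stratum of the sphere over each open face of $\Delta$. There it fixes the angles and pulls back the gradient of $U_0$ along the face to the gradient of $U$ along the face. Both functions have positive definite Hessian along the face, so $\Psi$ is a local diffeomorphism of the stratum. It multiplies the normal coordinates by positive numbers. Thus $\Psi$ is a local diffeomorphism of the sphere, and so a diffeomorphism.

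The map $\Id_M\times\Psi$ descends to the join. It preserves $\xi_\bfv$ and the $\tau_i$, and pulls $\partial U_0/\partial u_i$ back to $\partial U/\partial u_i$. So it carries the new structure to one with the same Reeb field and transverse holomorphic structure as $\cals_\bfv$. Two contact forms with the same Reeb field differ by a basic form.
\end{proof}

The transverse Laplacian of $g_U$ acts on functions of $u$ by
$$\call\varphi=t^{-d}\sum_{i,j}\frac{\partial}{\partial u_i}\Bigl(t^dH_{ij}\frac{\partial\varphi}{\partial u_j}\Bigr).$$
Wedging a local holomorphic volume form of $N$ with the $k$ forms $d(\partial U/\partial u_i)+\sqrt{-1}\tau_i$ gives a closed $(m,0)$-form. Comparing it with the volume form shows that the transverse Ricci form is $\rho_N-\frac12dd^c\log(t^d/\det G)$. So the transverse scalar curvature is given by the familiar expression (cf.\ \cite{ACGT11})
\begin{equation}\label{scal}
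\Scal(U)=\frac{s_N}{t}-\call\log\frac{t^d}{\det G}=\frac{s_N}{t}-t^{-d}\sum_{i,j}\frac{\partial^2(t^dH_{ij})}{\partial u_i\partial u_j}.
\end{equation}

\subsection{The Sasaki--Futaki Invariant}\label{futsec}
On the facet $u_i=0$ let $d\sigma$ be the measure with $|du_i\wedge d\sigma|=du$. For a constant $C$ and a smooth function $\varphi$ on $\Delta$, set
$$\calf_C(\varphi)=2\sum_{i=0}^kv_i\int_{u_i=0}\varphi\,t^d\,d\sigma+\int_\Delta\Bigl(\frac{s_N}{t}-C\Bigr)\varphi\,t^d\,du .$$
Integrating \eqref{scal} by parts twice and using \eqref{boundary}, as in \cite{Don02}, gives
\begin{equation}\label{parts}
\int_\Delta(\Scal(U)-C)\,\varphi\,t^d\,du=\calf_C(\varphi)-\int_\Delta\langle H,\Hess\varphi\rangle\,t^d\,du
\end{equation}
for every compatible potential.

Up to a constant factor, the Sasaki--Futaki invariant of $X\in\gt_\bfw$ is the integral of $\eta_\bfv(X)$ against the scalar curvature minus its mean. It vanishes on every CSC ray \cite{BGS08,FOW09}. We have $\eta_\bfv(\partial_{\theta_i})=u_i/v_i$. So by \eqref{parts} the invariant vanishes on $\gt_\bfw$ if and only if $\calf_C(u_0)=\dots=\calf_C(u_k)=0$ for some $C$, which is then the mean scalar curvature.

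To evaluate $\calf_C$ we remove the boundary term by the divergence theorem, as in \cite{ZZ08}. The vector field $|\bfv|u-\bfv$ on $\Delta$ has divergence $k|\bfv|$ and outward flux $v_i\,d\sigma$ through $u_i=0$. The derivative of $t$ along it is $|\bfv|t-|\bfb|$. So if $\varphi$ is a homogeneous polynomial of degree $e$ in $u_0,\dots,u_k$, then
\begin{equation}\label{div}
\tfrac12\calf_C(\varphi)=\int_\Delta\Bigl[\Bigl((m+e)|\bfv|-\frac C2\Bigr)\varphi\,t^d+\kappa d\,\varphi\,t^{d-1}-t^d\sum_{i=0}^kv_i\frac{\partial\varphi}{\partial u_i}\Bigr]du .
\end{equation}

From now on $h_j=h_j(\bfa)$, $h_{-1}=0$ and $\partial_i=\partial/\partial a_i$. The generating function $\sum h_j\zeta^j=\prod(1-a_i\zeta)^{-1}$ shows that
\begin{equation}\label{dh}
\partial_ih_{j+1}=\sum_{r=0}^jh_r\,a_i^{\,j-r}.
\end{equation}
Dirichlet's integral and its derivative in $a_i$ give
$$\int_\Delta t^j\,du=\frac{j!\,h_j}{(j+k)!},\qquad \int_\Delta u_it^j\,du=\frac{j!\,\partial_ih_{j+1}}{(j+k+1)!}.$$
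Define $\mu$ and $\nu$ by
\begin{equation}\label{munu}
C=2(m+1)(|\bfv|-\mu h_d),\qquad \kappa=\nu h_d .
\end{equation}
Then \eqref{div} yields
\begin{equation}\label{Fui}
\calf_C(u_i)=\frac{2\,d!\,h_d}{m!}\bigl(\mu\,\partial_ih_{d+1}+\nu\,\partial_ih_d-v_i\bigr).
\end{equation}

\begin{proposition}\label{futaki}
The following are equivalent:
\begin{enumerate}
\item the Sasaki--Futaki invariant of $\xi_\bfv$ vanishes on $\gt_\bfw$;
\item there are real numbers $\mu,\nu$ such that
\begin{equation}\label{system}
v_i=\mu\,\partial_ih_{d+1}+\nu\,\partial_ih_d\quad(0\leq i\leq k),\qquad s_N=2d(d+1)(\mu h_{d+1}+\nu h_d);
\end{equation}
\item $\bfa$ is a critical point of $E$.
\end{enumerate}
In this case $\nu h_d=\kappa$ and $\mu h_{d+1}=|\bfb|-s_N/(2d+2)$.
\end{proposition}

\begin{proof}
Multiply the equations for $v_i$ in \eqref{system} by $a_i$ and add. Euler's identity gives $|\bfb|=(d+1)\mu h_{d+1}+d\,\nu h_d$. Given this, the last equation of \eqref{system} is equivalent to $\nu h_d=\kappa$. This proves the final assertion and, by \eqref{Fui}, the equivalence of (1) and (2). Next,
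$$E=\Bigl(|\bfb|-\frac{s_N}{2d+2}\Bigr)\log h_{d+1}+\kappa\log h_d-\sum_ib_i\log a_i .$$
With $\mu,\nu$ defined by the final assertion, we get $\partial_iE=\mu\,\partial_ih_{d+1}+\nu\,\partial_ih_d-v_i$. So (2) and (3) are equivalent.
\end{proof}

\begin{remark}\label{real}
If \eqref{scal} is read as the definition of $\Scal(U)$, the formulas of this subsection are identities on $\Delta$. They hold for all real $b_i>0$ and all real $s_N$, whether or not these come from a join.
\end{remark}

\section{CSC Constructions of Higher Order}\label{cscsec}

This section takes place entirely on the simplex. We fix $\bfa\in\bbr^{k+1}_{>0}$ and real numbers $\mu,\nu$, and keep $t=\sum a_iu_i$.

\subsection{Admissible Data}
Put
\begin{equation}\label{psi}
\alpha_i=\frac1{a_i},\qquad c_j=\mu h_j+\nu h_{j-1},\qquad \psi(\zeta)=\sum_{j=0}^dc_j\,\zeta^{j-d}.
\end{equation}
By \eqref{dh},
\begin{equation}\label{psialpha}
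\psi(\alpha_i)=\mu\,\partial_ih_{d+1}+\nu\,\partial_ih_d .
\end{equation}
We call $(\bfa,\mu,\nu)$ \emph{admissible} if all the numbers $v_i:=\psi(\alpha_i)$ are positive. Let $\alpha_-$ and $\alpha_+$ be the least and greatest of the $\alpha_i$.

\begin{lemma}\label{positive}
The sequence $c_j/h_j$ is monotone. If $(\mu,\nu)\neq(0,0)$, then $\psi$ has at most one positive zero, counted with multiplicity. For admissible data, $\psi>0$ on $[\alpha_-,\alpha_+]$.
\end{lemma}

\begin{proof}
By the Jacobi--Trudi identity, $h_j^2-h_{j-1}h_{j+1}$ is a Schur polynomial, so it is nonnegative. Thus $h_{j-1}/h_j$ is nondecreasing and $c_j/h_j=\mu+\nu h_{j-1}/h_j$ is monotone. The coefficients $c_j$ therefore change sign at most once, and Descartes' rule gives the second claim. For admissible data $\psi$ is positive at both ends of $[\alpha_-,\alpha_+]$. Its number of zeros in this interval is then even, hence zero.
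\end{proof}

The proof of the first two claims only uses $a_i\geq0$ and $\bfa\neq0$.

\subsection{The Potential}
Let the data be admissible. Choose a rectangle, symmetric about the real axis, that contains $[\alpha_-,\alpha_+]$ in its interior and on which $\psi$ has no zero or pole. Let $\gamma$ be its positively oriented boundary. Define
$$R(\zeta)=\sum_{i=0}^k\frac{u_i}{\zeta-\alpha_i}$$
and
\begin{equation}\label{U}
U(u)=\sum_{i=0}^k\frac{u_i\log u_i}{2v_i}-\frac1{4\pi\sqrt{-1}}\oint_\gamma R(\zeta)\log\bigl((\zeta-\alpha_0)R(\zeta)\bigr)\frac{d\zeta}{\psi(\zeta)} .
\end{equation}
For $\zeta\in\gamma$, the numbers $(\zeta-\alpha_0)/(\zeta-\alpha_i)$ lie in an open half-plane bounded by a line through $0$, and one of them is $1$. So their convex combination $(\zeta-\alpha_0)R(\zeta)$ avoids $(-\infty,0]$, and we use the principal logarithm. The second term of \eqref{U} is then real, and smooth on a neighborhood of $\Delta$.

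\begin{lemma}\label{compatible}
The function $U$ is a compatible potential for $\bfv$.
\end{lemma}

\begin{proof}
We have just seen that $U-U_0$ is smooth. Let $dR$ denote the differential of $R$ with respect to $u$. Then
\begin{equation}\label{Gint}
G=\sum_{i=0}^k\frac{du_i^2}{2v_iu_i}-\frac1{4\pi\sqrt{-1}}\oint_\gamma\frac{(dR)^2}{R\,\psi}\,d\zeta .
\end{equation}
Assume first that the $\alpha_i$ are distinct. For $u$ in the interior of $\Delta$, the function $R$ has $k$ simple zeros $\lambda_1,\dots,\lambda_k$, which interlace the $\alpha_i$, and $R'(\lambda_j)<0$. The residue of the integrand at $\alpha_i$ is $du_i^2/(v_iu_i)$, and these residues cancel the first sum. At $\zeta=\lambda_j$ we have $dR=-R'(\lambda_j)\,d\lambda_j$. Hence
\begin{equation}\label{Gdiag}
G=-\sum_{j=1}^k\frac{R'(\lambda_j)}{2\psi(\lambda_j)}\,d\lambda_j^2 .
\end{equation}
Since $\sum du_i=0$, we have $(dR)^2/R=O(\zeta^{-3})$ at infinity. Its residues therefore add up to zero, that is,
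$$\sum_i\frac{du_i^2}{u_i}=-\sum_jR'(\lambda_j)\,d\lambda_j^2 .$$
In particular the $\lambda_j$ are local coordinates. By Lemma \ref{positive} and \eqref{H0},
$$G\geq\frac1{2\max\psi}\sum_i\frac{du_i^2}{u_i}\geq\frac{\min v_i}{\max\psi}\,G^0,$$
where the maximum is over $[\alpha_-,\alpha_+]$.

Admissibility is an open condition on $\bfa$, and $\gamma$ can be kept fixed when $\bfa$ varies slightly. So $U$ is smooth in $(\bfa,u)$ for interior $u$, and the inequality persists when some $\alpha_i$ coincide.
\end{proof}

\subsection{The CSC Condition}

\begin{proposition}\label{csc}
For admissible data, the potential \eqref{U} satisfies
$$\Scal(U)=\frac{s_N-2d(d+1)\,c_{d+1}}{t}+2m(m+1)\,c_d .$$
\end{proposition}

\begin{proof}
By the continuity just noted, we may assume that the $\alpha_i$ are distinct. Put
$$P(\zeta)=\prod_{i=0}^k(\zeta-\alpha_i),\qquad F(\zeta)=-2\zeta^d\psi(\zeta)P(\zeta),\qquad W_j=\prod_{r\neq j}(\lambda_j-\lambda_r).$$
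Then $RP=\prod_j(\zeta-\lambda_j)$. Evaluating this at $0$, where $R(0)=-t$, and using \eqref{Gdiag}, we get
\begin{equation}\label{ortho}
\prod_j(-\lambda_j)=-P(0)\,t,\qquad G=\sum_j\frac{\lambda_j^dW_j}{F(\lambda_j)}\,d\lambda_j^2 .
\end{equation}
The elementary symmetric functions of the $\lambda_j$ are affine coordinates on $\Delta$. So $du$ is a constant multiple of $|W|\,d\lambda_1\cdots d\lambda_k$, where $W$ is the Vandermonde determinant. Since $W^2=\pm\prod W_j$, the function $t^d/\det G$ in \eqref{scal} is a constant multiple of $\prod F(\lambda_j)$. Since $W/W_j$ does not depend on $\lambda_j$,
$$\call\varphi=\sum_j\frac1{\lambda_j^dW_j}\frac{\partial}{\partial\lambda_j}\Bigl(F(\lambda_j)\frac{\partial\varphi}{\partial\lambda_j}\Bigr).$$
Thus \eqref{scal} becomes
\begin{equation}\label{scalF}
\Scal(U)=\frac{s_N}t-\sum_j\frac{F''(\lambda_j)}{\lambda_j^dW_j}.
\end{equation}

Now $\zeta^d\psi$ is the truncation at degree $d$ of the power series
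$$\sum_{j\geq0}c_j\zeta^j=\frac{\mu+\nu\zeta}{\prod_i(1-a_i\zeta)}=\frac{P(0)(\mu+\nu\zeta)}{P(\zeta)}.$$
Consequently the polynomial $F$ satisfies
$$F(\zeta)=-2P(0)\bigl(\mu+\nu\zeta-c_{d+1}\zeta^{d+1}\bigr)+O(\zeta^{d+2}).$$
It has degree at most $m+1$, and its coefficient of $\zeta^{m+1}$ is $-2c_d$. Hence $F''=\zeta^{d-1}K$ for a polynomial $K$ of degree at most $k$. We have $K(0)=2d(d+1)P(0)c_{d+1}$, and the coefficient of $\zeta^k$ in $K$ is $-2m(m+1)c_d$. Summing the residues of $K(\zeta)/\bigl(\zeta\prod_j(\zeta-\lambda_j)\bigr)$ gives
$$\sum_j\frac{K(\lambda_j)}{\lambda_jW_j}-\frac{K(0)}{P(0)\,t}=-2m(m+1)c_d .$$
Substituting this in \eqref{scalF} completes the proof.
\end{proof}

\begin{remark}
For distinct $\alpha_i$, Equations \eqref{gU} and \eqref{ortho} give the normal form of \cite{ACG06} for a metric with a Hamiltonian 2-form of order $k$ and one constant root, and \eqref{scalF} is the scalar curvature formula found there. For $k=1$ these are the admissible metrics used in \cite{BTF16}.
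\end{remark}

\section{CSC Rays}\label{raysec}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{criterion}]
We recalled in Section \ref{futsec} that (1) implies (2). Since $\bfa$ is proportional to $(w_i/v_i)$, Proposition \ref{futaki} shows that (2) and (3) are equivalent, and that they yield a solution $\mu,\nu$ of \eqref{system}. By \eqref{psialpha}, this system says that
$$\psi(\alpha_i)=v_i>0,\qquad s_N=2d(d+1)c_{d+1}.$$
So the data are admissible. By Lemmas \ref{compatible} and \ref{extension}, the potential \eqref{U} defines a Sasakian structure isomorphic to a deformation of $\cals_\bfv$. By Proposition \ref{csc}, its transverse scalar curvature is the constant $2m(m+1)c_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Scale $\bfa$ so that $\max a_i=1$. Then $1\leq h_j\leq\binom{j+k}{k}$, and $E$ differs from $\sum b_i\log(1/a_i)$ by a bounded function. Hence $E\to+\infty$ as $\min a_i\to0$, and $E$ attains its minimum. By Theorem \ref{criterion}, a minimum point gives a CSC ray.
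\end{proof}

\begin{example}
Let $N$ be a polarized K3 surface, so that $d=2$ and $s_N=0$. Take $k=2$, $\bfl=(2,1)$, $\bfw=(17,61,147)$ and $\bfv=(34,61,98)$. Then $\bfa=(1,2,3)$ and $(h_1,h_2,h_3)=(6,25,90)$. The system \eqref{system} is solved by $(\mu,\nu)=(5,-18)$, and
$$\psi(\zeta)=17+12\zeta^{-1}+5\zeta^{-2}.$$
We obtain a quasi-regular CSC Sasaki metric, of transverse scalar curvature $680$, on an $S^5$-bundle over $N$.
\end{example}

\subsection{Uniqueness}
Here we prove part (1) of Theorem \ref{count}. We use the Einstein--Hilbert functional of \cite{Leg11,BHLT17,BHL18}, and the explicit metrics control its Hessian. For a linear form $\ell$ in $u_0,\dots,u_k$ put
$$q_{\mu,\nu}(\ell)=\int_\Delta\bigl((m+2)\mu\,t^d+\nu d\,t^{d-1}\bigr)\ell^2\,du .$$
If $\int_\Delta\ell\,t^d\,du=0$, then \eqref{div} and \eqref{munu} give
\begin{equation}\label{q}
\calf_{\frac{m+2}{m+1}C}(\ell^2)=2h_d\,q_{\mu,\nu}(\ell).
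\end{equation}

\begin{lemma}\label{hessian}
Let $(\bfa,\mu,\nu)$ be admissible with $\mu\geq0$. Then $q_{\mu,\nu}(\ell)>0$ for every $\ell\neq0$ with $\int_\Delta\ell\,t^d\,du=0$.
\end{lemma}

\begin{proof}
This is clear if $\nu\geq0$. So let $\nu<0$, in which case admissibility forces $\mu>0$. Using Remark \ref{real}, set $v_i=\psi(\alpha_i)$, $b_i=a_iv_i$ and $s_N=2d(d+1)c_{d+1}$, so that \eqref{system} holds. Take $C$ as in \eqref{munu} and $U$ as in \eqref{U}. By \eqref{Fui} we have $\calf_C(1)=0$, so \eqref{parts} and Proposition \ref{csc} give $\Scal(U)=C=2m(m+1)c_d$. Now \eqref{parts} with $\varphi=\ell^2$, together with \eqref{q}, yields
$$h_d\,q_{\mu,\nu}(\ell)=\int_\Delta\bigl(H(d\ell,d\ell)-m\,c_d\,\ell^2\bigr)t^d\,du .$$
As $\ell$ is not constant on $\Delta$, this proves the lemma when $c_d\leq0$.

If $c_d>0$, then $\nu'=-\mu h_d/h_{d-1}$ is smaller than $\nu$. For the data $(\bfa,\mu,\nu')$, the monotone sequence $c'_j/h_j$ runs from $\mu>0$ at $j=0$ to $0$ at $j=d$. So these data are admissible, and the case already proved gives $q_{\mu,\nu}(\ell)>q_{\mu,\nu'}(\ell)>0$.
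\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(1)]
On the orthant $\bbr^{k+1}_{\geq0}$, let $d\varpi$ be the sum of $s_N(\bfb\cdot x)^{d-1}dx$ and of $2(\bfb\cdot x)^d$ times Lebesgue measure on the facets. Define
$$V(\bfv)=\int e^{-\bfv\cdot x}(\bfb\cdot x)^d\,dx,\qquad S(\bfv)=\int e^{-\bfv\cdot x}\,d\varpi .$$
Let $\varphi$ be a homogeneous polynomial of degree $e$ and $\Lambda$ a constant. The substitution $v_ix_i=ru_i$, with $r>0$ and $u\in\Delta$, gives
\begin{equation}\label{polar}
\int\varphi(v_0x_0,\dots,v_kx_k)\,e^{-\bfv\cdot x}\bigl(d\varpi-\Lambda(\bfb\cdot x)^ddx\bigr)=\frac{(m+e-1)!}{v_0\cdots v_k}\,\calf_{(m+e)\Lambda}(\varphi).
\end{equation}
The functions $V$ and $S$ are homogeneous of degrees $-m-1$ and $-m$. So the hypersurface $\calv=\{V=1\}$ meets each ray once, and is connected. We study $S|_\calv$ by taking $e=0,1,2$ in \eqref{polar}.

For $e=0$, Equation \eqref{div} gives $V=d!\,h_d/(v_0\cdots v_k)$ and
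$$SV^{-m/(m+1)}=2\Bigl(|\bfv|+\kappa\frac{h_{d-1}}{h_d}\Bigr)V^{1/(m+1)} .$$
This expression is scale invariant and equals $S$ on $\calv$. Scale so that $\max a_i=1$, and put $\delta=\min a_i$. Up to positive constants, $|\bfv|\geq\delta^{-1}$ and $V\geq\delta^k$, while $h_{d-1}/h_d$ is bounded. Since $k<m+1$, the expression tends to $+\infty$ as $\delta\to0$. So $S|_\calv$ is proper and bounded below.

For $e=1$, we see that $\bfv$ is a critical point of $S|_\calv$ with Lagrange multiplier $\Lambda$ if and only if all $\calf_C(u_i)$ vanish for $C=(m+1)\Lambda$. By Theorem \ref{criterion}, the critical points are exactly the CSC rays.

At such a point, a nonzero tangent vector $\dot\bfv$ to $\calv$ gives a linear form $\ell=\sum\dot v_iu_i/v_i$ with $\int_\Delta\ell\,t^d\,du=0$. The Hessian of $S|_\calv$ is the restriction of that of $S-\Lambda V$. By the case $e=2$ and \eqref{q}, its value on $\dot\bfv$ is a positive multiple of $q_{\mu,\nu}(\ell)$. By Proposition \ref{futaki}, the hypothesis $l_2s_N\leq2(d+1)l_1|\bfw|$ says that $\mu\geq0$. So by Lemma \ref{hessian} every critical point is a nondegenerate local minimum.

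The basins of these minima under the negative gradient flow are disjoint open sets, and by properness they cover $\calv$. As $\calv$ is connected, there is exactly one.
\end{proof}

\subsection{Multiple CSC Rays}

\begin{proof}[Proof of Theorem \ref{count}(2)]
Put $\varepsilon=2d(d+1)l_1/(l_2s_N)$ and
$$E_0=(d+1)\log h_d-d\log h_{d+1},\qquad Y_i=\partial_i\Bigl(E_0+\varepsilon|\bfw|\log\frac{h_{d+1}}{h_d}\Bigr).$$
By Theorem \ref{criterion}, the CSC rays correspond to the solutions of
$$Z_i:=a_iY_i-\varepsilon w_i=0,\qquad 0\leq i\leq k,$$
in the interior of the simplex $A=\{a_i\geq0,\ \sum a_i=1\}$. Euler's identity gives $\sum Z_i=0$. So $Z$ maps a neighborhood of $A$ in its affine hull to a vector space of the same dimension $k$, and it is smooth in $(\bfa,\varepsilon)$.

First let $\varepsilon=0$. Consider a zero $\bfa\in A$ of $Z$, and let $I=\{i:a_i>0\}$. For $i\in I$, Equation \eqref{psialpha} gives $0=Y_i=\psi(1/a_i)$, where $\psi$ is formed with $\mu=-d/h_{d+1}$ and $\nu=(d+1)/h_d$. By Lemma \ref{positive}, the $a_i$ with $i\in I$ are all equal. Conversely, the barycenter of any face is a zero of $Z$, by symmetry and $\sum Z_i=0$. So the zeros are the barycenters of the $2^{k+1}-1$ nonempty faces of $A$, including $A$ itself.

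These zeros are nondegenerate. Indeed, let $p=|I|$, and rescale so that $a_i=1$ for $i\in I$. Then $h_r=\binom{r+p-1}{r}$. For $j\notin I$ we have $dZ_j=Y_j\,da_j$, where
$$Y_j=(d+1)\frac{h_{d-1}}{h_d}-d\,\frac{h_d}{h_{d+1}}=\frac{d(d+1)}{(d+p-1)(d+p)}>0 .$$
Now let $\dot\bfa$ be supported on $I$ with $\sum\dot a_i=0$. The generating function shows that along $\dot\bfa$ the first derivative of $h_r$ vanishes and the second equals $\frac{r(r-1)}{p(p+1)}h_r\sum\dot a_i^2$. So the Hessian of $E_0$ along the face is
$$-\frac{d(d+1)}{p(p+1)}\sum_i\dot a_i^2 .$$
Thus the Jacobian of $Z$ is block triangular with invertible diagonal blocks.

By the implicit function theorem and the compactness of $A$, for small $\varepsilon>0$ the map $Z$ has exactly one zero near each barycenter and no other zero in $A$. Each of these zeros lies in the interior of $A$, since $a_j=\varepsilon w_j/Y_j>0$ for $j\notin I$.
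\end{proof}

The rays are counted in the unreduced cone. When some weights coincide, permutations of the coordinates identify some of them.

\subsection{The Einstein Case}

\begin{proof}[Proof of Corollary \ref{SE}]
Here $s_N=2d\,\cali_N=2d|\bfb|$, so $\kappa=0$ and Theorem \ref{count}(1) applies. By Proposition \ref{futaki} we have $\nu=0$ and $\mu>0$, so the transverse scalar curvature $2m(m+1)c_d$ is positive.

The condition $l_2\cali_N=l_1|\bfw|$ says that the orbifold first Chern class of $N\times\mathbb{CP}^k[\bfw]$ is proportional to the K\"ahler class that defines the join. Hence $c_1(\cald)$ vanishes in real cohomology. By the Gysin sequence, the basic first Chern class of $\xi_\bfv$ is then a multiple of $[d\eta_\bfv]$. The transverse Ricci form of a CSC metric is harmonic, so it is a constant multiple of $d\eta_\bfv$. The constant is positive, and a transverse homothety therefore makes the metric Sasaki--Einstein.
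\end{proof}

\end{document}
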